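\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\renewcommand{\qedsymbol}{q.e.d.}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\de}{\mathfrak d}
\newcommand{\be}{\mathfrak b}
\newcommand{\te}{\mathfrak t}
\newcommand{\ut}{\mathfrak u}
\newcommand{\cH}{\mathcal H}
\newcommand{\lb}{\lambda}
\newcommand{\ap}{\alpha}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}

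\begin{document}

\begin{center}
{\Large\bf The index of the normaliser of a nilpotent centraliser\\[.5ex]
in very good characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\section*{Introduction}

The \emph{index} of a module $V$ over a Lie algebra $\mathfrak q$ is the number
\[
\ind(\mathfrak q,V)=\dim V-\max_{\xi\in V^*}\dim\mathfrak q{\cdot}\xi .
\]
For the adjoint module one writes $\ind\mathfrak q$, and $\mathfrak q$ is \emph{Frobenius} when this number is zero.

Throughout, $G$ is an adjoint simple group of rank $l$ and Coxeter number $h$ over an algebraically closed field $\Bbbk$ of characteristic $p\ge0$, and $\g$ is its Lie algebra. We assume that $p$ is \emph{very good}. That is, $p\nmid N$ for $\mathfrak{sl}_N$, $p\ne2$ in the other types, $p\ne3$ in the exceptional types, and $p\ne5$ in type $E_8$; the value $p=0$ is allowed. Fix a nilpotent element $e\ne0$ of $\g$. Let $\z$ be its centraliser, $\de$ the centre of $\z$, and $\n$ the normaliser of $\z$ in $\g$.

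For $p=0$, Panyushev conjectured \cite[6.1, 6.2]{Pa} that
\[
\ind\n=\ind(\n,\z)=l-\dim\de . \tag{$*$}
\]
He proved this, with $\ind\z$ in place of $l$, when the group of $\n$ has an open orbit in $\de^*$, and he showed that $\n$ is Frobenius for regular $e$ \cite[4.4, 5.5]{Pa}. The equality $\ind\z=l$ is Elashvili's conjecture, settled for $p=0$ in \cite{Y1,dG,CM}. Using that equality, Moreau \cite{Mo} proved $(*)$ for all $e$ over $\mathbb C$. Her proof goes type by type and uses a computer in the exceptional types. For $p>0$, the normaliser of the centraliser group of a regular $e$ is described in \cite{MT}, but we know of no earlier result on $\ind\n$.

We extend these theorems to all very good characteristics. Formula $(*)$ then acquires a correction term, and we determine exactly for which $p$ it survives for all $e$.

Section 1 contains some linear algebra. In Section 2, we study the Cartan subalgebra of the loop algebra that centralises $e+ta$, where $a\in\g$ is generic.

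In Section 3, we prove the main result: for every $e$ and every very good $p$,
\[
\ind(\n,\z)=l-\dim\de+r(e),\qquad \ind\n=l-\dim\de+2r(e).
\]
The \emph{defect} $r(e)$ is the dimension of the space of those elements of $\de$ that are residues of flat elements of the above Cartan subalgebra. We also show that
\[
r(e)=0\quad\text{if } p=0 \text{ or } e^{[p]}=0 .
\]
The proofs use neither the classification of nilpotent orbits nor a computer. For $p=0$ they give a case-free proof of Moreau's theorem.

In Section 4, we compute the defect for all nilpotent elements of the classical Lie algebras. For instance, $r(e)=\lfloor(\lb_1-\lb_2)/p\rfloor$ in $\mathfrak{sl}_N$, where $\lb_1,\lb_2$ are the sizes of the two largest Jordan blocks.

In Section 5, we show that for $e$ regular and $p>0$,
\[
\ind\n=2\,\#\{i\mid pm_i<h\},
\]
where $m_1,\dots,m_l$ are the exponents. Consequently, \emph{$(*)$ holds for all nilpotent elements of $\g$ if and only if $p=0$ or $p>h$}.

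In Section 6, we sharpen the known result for $p=0$. For every $e$, we give an explicit polynomial outside whose zero set all linear forms on $\n$ are regular. It generalises the determinant found in \cite[5.6]{Pa} for regular $e$.

We have no closed expression for $r(e)$ when $\g$ is exceptional, $e$ is not regular and $e^{[p]}\ne0$; see Section 7.

\section{Linear forms on the normaliser}

Let $V$ be the natural module if $\g$ is classical, and the adjoint module otherwise. As $p$ is very good, the form $\Phi(x,y)=\tr_V(xy)$ is nondegenerate on $\g$. In particular, $\z^\perp=[\g,e]$. Since $e\in\z$, the space $\de$ is also the centraliser of $\z$ in $\g$. For $p=0$, the following lemma is contained in \cite{BK}.

\begin{lemma}\label{nd}
The elements of $\de$ are nilpotent, and $y\mapsto[y,e]$ induces an isomorphism $\n/\z\to\de$.
\end{lemma}

\begin{proof}
The semisimple part $s$ of an element of $\de$ centralises $\z$. Hence the $\ad e$-stable space $[s,\g]$ meets $\ker\ad e$ trivially. As $\ad e$ is nilpotent, $[s,\g]=0$ and $s=0$.

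It follows that $\tr(dz)=0$ for $d\in\de$ and $z\in\z$, so that $\de\subset[\g,e]$. Finally, $[e,[y,z]]=[[e,y],z]$ for $z\in\z$. Thus $y\in\n$ if and only if $[y,e]\in\de$.
\end{proof}

Let $F\supset\Bbbk$ be a field and $a\in\g_F$. We keep the letters $\z,\de,\n$ for the scalar extensions to $F$. Let $\xi$ and $\eta$ be the restrictions of $\Phi(a,\cdot)$ to $\z$ and $\n$, and put $\omega(x,y)=\Phi(a,[x,y])$. Then $\z_\xi$ and $\n_\eta$ are the radicals of $\omega$ on $\z$ and $\n$, while $\n_\xi=\{y\in\n\mid\omega(y,\z)=0\}$. Set
\[
L=[\n_\xi,e]\subset\de,\qquad\text{so that}\quad L\simeq\n_\xi/\z_\xi .
\]
The forms $\omega(z,\cdot)$, $z\in\z$, are precisely the linear forms on $\z$ vanishing on $\z_\xi$. Therefore, for $y\in\n$,
\begin{equation}\label{crit}
[y,e]\in L\iff\omega(y,\z_\xi)=0 .
\end{equation}

\begin{lemma}\label{linalg}
{\sf(i)} $\dim\z-\dim\n{\cdot}\xi=\dim\z_\xi-\dim\de+\dim L$.

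{\sf(ii)} If $\omega(\n_\xi,\n_\xi)=0$, then $\dim\n_\eta=\dim\z_\xi-\dim\de+2\dim L$.
\end{lemma}

\begin{proof}
(i) Use $\dim\n=\dim\z+\dim\de$ and $\dim\n_\xi=\dim\z_\xi+\dim L$.

(ii) The $\omega$-orthogonal of $\n_\xi$ in $\n$ is $\z+\n_\eta$. Hence the hypothesis gives $\n_\xi=\z_\xi+\n_\eta$, and $\dim\n_\eta=\dim L+\dim(\z\cap\n_\eta)$. The space $\z\cap\n_\eta$ is the annihilator of $\n{\cdot}\xi$, so its dimension is given by (i).
\end{proof}

\section{The centraliser of a generic deformation of a nilpotent element}

Fix a maximal torus and a Borel subgroup $T\subset B$, with Lie algebras $\te\subset\be=\te\oplus\ut$. Let $\Pi$ be the set of simple roots, $e_\ap$ the Chevalley root vectors, $W$ the Weyl group, and $\rho^\vee$ the sum of the fundamental coweights. The simple roots and coroots give bases of $\te^*$ and $\te$.

There is a connected subset $I\subset\Pi$ of type $A$ such that $W_I$ contains a Sylow $p$-subgroup of $W$. If $p=0$ or $p\nmid|W|$, take $I=\varnothing$. Otherwise take $\Pi$ in type $A_l$, and $A_{l-1}$ in types $B_l,C_l,D_l$. In the remaining cases $(E_6,5)$, $(E_7,5)$, $(E_7,7)$, $(E_8,7)$, the Sylow subgroup has order $p$ and we take $A_{p-1}$.

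Let $F$ be a separable closure of the function field $\Bbbk(\g)$, and $a\in\g_F$ the generic point. The left-hand sides in Lemma~\ref{linalg} are now $\ind(\n,\z)$ and $\ind\n$. Put
\[
O=F[[t]],\qquad K=F((t)),\qquad \gamma=e+ta\in\g_O .
\]
Such generic lifts of $e$ were introduced by Kazhdan and Lusztig \cite{KL}. We write $u(0)$ for the constant term of $u\in\g_O$, and $v$ for the valuation with $v(t)=1$ on algebraic extensions of $K$.

Differentiation along $x\in\g$ extends to $F$, and coefficientwise to $K$. Taking $O$-linear combinations, we get for each $x\in\g_O$ a derivation $\partial_x$ of $K$ with
\[
\partial_xt=0,\qquad\partial_xO\subset O,\qquad\partial_x\gamma=tx .
\]

No nonzero element of $\Bbbk[\g]$ vanishes at $\gamma$. So $\gamma$ is regular semisimple, and its centraliser $\h\subset\g_K$ is the Lie algebra of a maximal torus. Put
\[
\Lambda=\h\cap\g_O,\qquad M=\h^\perp\cap\g_O .
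\]
Let $\tilde K$ be the splitting field of this torus and $\Gamma=\mathrm{Gal}(\tilde K/K)$. Write $\gamma=g{\cdot}\bar\gamma$ with $g\in G(\tilde K)$ and $\bar\gamma\in\te\otimes\tilde K$. No nonzero element of $\te^*$ vanishes at $\bar\gamma$. The element $g$ embeds $\Gamma$ in $W$ and identifies $\h$ with $(\te\otimes\tilde K)^\Gamma$. As $F$ is separably closed, $\Gamma$ has a normal Sylow $p$-subgroup $P$ (trivial for $p=0$), and $\tilde K^P$ is obtained from $K$ by extracting a root of $t$. We choose $g$ so that $P\subset W_I$.

Let $D\subset\End V$ be the algebra of operators that are scalar on each weight space and vanish on the zero weight space. Then $g$ identifies $(D\otimes\tilde K)^\Gamma$ with a subalgebra $E$ of $\End V_K$ containing $\h$. It is a product $\prod E_i$ of separable field extensions of $K$, one for each $\Gamma$-orbit of nonzero weights. These weights have multiplicity one, so $\tr_V=\Tr_{E/K}$ on $E$. For $u\in E$, let $v(u)$ be the least valuation of a component of $u$, and put $O_E=\{u\mid v(u)\ge0\}$. Note that $\gamma$ is invertible in $E$ and $v(\gamma)>0$.

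Following Richardson \cite{Ri}, we use the orthogonal projection $\pi:\End V\to\g$. It maps $D$ onto $\te$, and hence $E$ onto $\h$. In the basis of primitive idempotents of $D$, its matrix has entries in the prime field.

A derivation of $K$ acts on $u\in E$ in two ways: on the matrix entries of $u$, and through its unique extension to $E$. We write $\partial_xu$ and $\nabla_xu$ for these two actions of $\partial_x$, and $\dot u$ and $u'$ for those of $d/dt$. The second action commutes with $\pi$. Differentiating the conjugation by $g$ shows that the two actions differ by a commutator with $u$. Hence
\begin{equation}\label{two}
\tr(z\,\partial_xu)=\Tr(z\nabla_xu),\qquad\tr(z\dot u)=\Tr(zu')\qquad(z,u\in E).
\end{equation}

\begin{lemma}\label{trace}
Let $E_0/K$ be a finite separable field extension with residue field $\kappa$, and $z\in E_0^\times$. For $c\in E_0$ put $\tau_x(c,z)=\Tr_{E_0/K}(c\,\nabla_xz/z)$.

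{\sf(i)} If $v(c)>0$, then $\tau_x(c,z)\in tO$ for all $x\in\g$.

{\sf(ii)} If $\kappa\ne F$, then the same holds for some $c$ with $v(c)=0$.
\end{lemma}

\begin{proof}
Let $\mathfrak m=(s)$ be the maximal ideal of the valuation ring and $n$ the ramification index. Use the $K$-basis $s^ib_j$ $(0\le i<n)$, where the $b_j$ lift a basis of $\kappa/F$. Let $\mu(z)$ be the matrix of multiplication by $z$. As in \eqref{two}, $\tau_x(c,z)$ is the trace of $Q=\mu(c/z)\,\partial_x\mu(z)$.

Each $\mathfrak m^i$ is spanned over $O$ by the basis vectors multiplied by suitable powers of $t$. Therefore $\partial_x\mu(z)$, like $\mu(z)$, maps $\mathfrak m^i$ into $z\mathfrak m^i$. Thus $Q\mathfrak m^i\subset c\mathfrak m^i$ for all $i$, which proves (i).

If $v(c)=0$, then $\tr Q$ modulo $t$ is the sum of the traces of $Q$ on $\mathfrak m^i/\mathfrak m^{i+1}$, $0\le i<n$. Let $z_0\in\kappa^\times$ be the residue of $z^nt^{-nv(z)}$, and let $\bar\mu$ denote multiplication matrices for $\kappa/F$. We claim that
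\[
\tau_x(c,z)\equiv\tr\bigl(\bar\mu(\bar c/z_0)\,\partial_x\bar\mu(z_0)\bigr)\pmod t .
\]
As functions of $z$, both sides are homomorphisms $E_0^\times\to F$. If $z$ is a unit, each of the $n$ diagonal blocks of $Q$ is $\bar\mu(\bar c/\bar z)\,\partial_x\bar\mu(\bar z)$. If $z=s$, then $\partial_x\mu(s)$ kills $s^ib_j$ for $i<n-1$, and the last block is $\bar\mu(\bar c/z_0)\,\partial_x\bar\mu(z_0)$. This proves the claim.

For $\bar c=z_0$ the right-hand side is $\partial_x\Tr_{\kappa/F}(z_0)$. It vanishes, since $\kappa/F$ is inseparable.
\end{proof}

\begin{prop}\label{lattice}
If $u\in E$ and $v(u\gamma)>0$, then $\pi(u)\in\Lambda$. In particular, $\Lambda=\pi(O_E)=\h\cap O_E$.
\end{prop}

\begin{proof}
For $x\in\g$, formula \eqref{two} and Lemma~\ref{trace}(i) give $t\,\Phi(\pi(u),x)=\Tr(u\nabla_x\gamma)\in tO$. Hence $\pi(u)\in\g_O$. Since $v(\gamma)>0$, we get $\pi(O_E)\subset\Lambda$. The inclusions $\Lambda\subset\h\cap O_E\subset\pi(O_E)$ are clear.
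\end{proof}

\begin{prop}\label{resfield}
Each $E_i$ has residue field $F$. Thus $E_i=F((s_i))$ for any uniformiser $s_i$.
\end{prop}

\begin{proof}
All residue extensions are purely inseparable, so an extension of degree prime to $p$ does not change the residue field. We may therefore assume $P\ne1$.

1. Let $0\ne\theta\in\te$ be such that the distinct $\Gamma$-translates of the line $\Bbbk\theta$ are linearly independent, and let $\Gamma_0$ be the stabiliser of this line. We show that $E_0=\tilde K^{\Gamma_0}$ has residue field $F$.

Put $z=\Phi(\theta,\bar\gamma)\ne0$. Then $\Gamma_0$ acts on $\theta$ and $z$ by the same character, so $z^m\in E_0$ for some $m$ prime to $p$. If the residue field is not $F$, Lemma~\ref{trace}(ii) applied to $z^m$ gives a unit $c\in E_0$ with $\Tr_{E_0/K}(c\nabla_xz/z)\in tO$ for all $x\in\g$. The element
\[
u=\sum_{\sigma\in\Gamma/\Gamma_0}\sigma(\theta\otimes c/z)\in\h
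\]
satisfies $t\,\Phi(u,x)=\Tr_{E_0/K}(c\nabla_xz/z)$, so $u\in\Lambda$. But $v(u)=-v(z)<0$ by the independence of the lines, a contradiction.

2. Let $\g$ be classical. If $\g=\mathfrak{sl}_N$ and $E$ is a field, then $[E:K]=N$ is prime to $p$. Otherwise step 1 applies to $\theta=\pi(\epsilon)$, for any primitive idempotent $\epsilon\in D$. The stabiliser of $\epsilon$ equals $\Gamma_0$ in type $A$, and has index at most $2$ in $\Gamma_0$ in the other types, where $p\ne2$.

3. Let $\g$ be exceptional. Then $\Gamma=P\rtimes H$, with $H$ cyclic of order prime to $p$ and $P$ generated by a $p$-cycle in $W_I=S_p$. Let $\ap_1,\dots,\ap_{p-1}$ be the consecutive roots of $I$. The operator $\sum_{\sigma\in P}\sigma$ sends the fundamental coweight of $\ap_1$ to $\sum i\ap_i^\vee\ne0$. Choose an $H$-eigenvector $\theta\in\te$ not killed by this operator. It generates a free $\Bbbk P$-module, so step 1 applies with $\Gamma_0=H$. Hence $\tilde K$ has residue field $F$.
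\end{proof}

The next proof is modelled on Ginzburg's proof that the global nilpotent cone is isotropic \cite{Gi}. The logarithmic terms in it are those met on Hessenberg varieties, cf.\ \cite{Ba}.

\begin{prop}\label{image}
$tM\subset[\g_O,\gamma]$.
\end{prop}

\begin{proof}
1. We may assume $e\in\ut$. Take $m\ge h$ divisible by $|\Gamma/P|$ and invertible in $\Bbbk$. Put $s=t^{1/m}$, $O_1=F[[s]]$ and $K_1=F((s))\supset\tilde K^P$. The derivations $\partial_x$ kill $s$ and preserve $O_1$. Let $\cH=\be_{K_1}+\sum_{\ap\in I}K_1e_{-\ap}$, and let $\cH^\circ$ be the subset where all coefficients of the $e_{-\ap}$, $\ap\in I$, are nonzero. Both are stable under $B(K_1)$.

Let $\nu$ be a cocharacter of $T$ whose centraliser is the Levi subgroup $G_I$. As $P$ fixes $\nu$, the cocharacter $g\nu g^{-1}$ is defined over $K_1$, and so is $G(K_1)$-conjugate to $\nu$. Hence $\gamma$ is $G(K_1)$-conjugate to an element of $\mathrm{Lie}\,G_I$. Now $G_I$ is an extension of $PGL_{|I|+1}$ by a split central torus, and a matrix with distinct eigenvalues is rationally conjugate to its companion matrix. Thus $\gamma$ is $G(K_1)$-conjugate to an element of $\cH^\circ$.

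Since $m\ge h$, the element $s^{-1}\rho^\vee(s){\cdot}\gamma$ lies in $\g_{O_1}$. By the Iwasawa decomposition $G(K_1)=G(O_1)B(K_1)$, we can write
\[
s^{-1}\rho^\vee(s){\cdot}\gamma=g_1{\cdot}\beta,\qquad g_1\in G(O_1),\quad\beta\in\cH^\circ\cap\g_{O_1}.
\]
Let $c_\ap\ne0$ be the coefficient of $e_{-\ap}$ in $\beta$, for $\ap\in I$.

2. Over $K_1$ we have $\cH\cap[\g,\beta]=[\be,\beta]$. Indeed, the inclusion $\supset$ is clear. The centraliser $\mathfrak c$ of $\beta$ meets $\ut$ trivially and $\cH^\perp\subset\ut$. So $\cH+[\g,\beta]=\g$, and the intersection has dimension $\dim\be+|I|-l$. On the other hand, $\be\cap\mathfrak c$ projects injectively to $\te$, and its image is killed by all $\ap\in I$ because $c_\ap\ne0$. Hence $\dim[\be,\beta]\ge\dim\be+|I|-l$.

3. For $i=1,2$ take $x_i\in M$ and write $tx_i=[X_i,\gamma]$ with $X_i\in\g_K$. Put $\partial_i=\partial_{x_i}$ and $A_i=g_1^{-1}\partial_ig_1\in\g_{O_1}$. Differentiating the formula of step 1, we get
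\[
[g_1^{-1}\rho^\vee(s){\cdot}X_i,\beta]=[A_i,\beta]+\partial_i\beta .
\]
By step 2, $\partial_i\beta=[C_i,\beta]$ with $C_i\in\be_{K_1}$. So $g_1^{-1}\rho^\vee(s){\cdot}X_i\equiv A_i+C_i$ modulo $\mathfrak c$, and
\[
s^{-1}\Phi(\gamma,[X_1,X_2])=\Phi(\beta,[A_1,A_2])+\Phi(A_1,\partial_2\beta)-\Phi(A_2,\partial_1\beta)+\Phi(\beta,[C_1,C_2]).
\]
The first three terms lie in $O_1$. Let $C_i^0$ be the $\te$-component of $C_i$, and $C_i^\ap$ the coefficient of $e_\ap$. The last term equals
\[
\sum_{\ap\in I}\Phi(e_{-\ap},e_\ap)\bigl(\ap(C_1^0)\,c_\ap C_2^\ap-\ap(C_2^0)\,c_\ap C_1^\ap\bigr).
\]
The $e_{-\ap}$-component of the equation $\partial_i\beta=[C_i,\beta]$ gives $\ap(C_i^0)=-\partial_ic_\ap/c_\ap$, which lies in $O_1$ because $\partial_is=0$. Its $\te$-component shows that $\sum_{\ap\in I}c_\ap C_i^\ap\ap^\vee$ is integral, so $c_\ap C_i^\ap\in O_1$. Thus the last term lies in $O_1$ as well.

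4. We have shown that $t\,\Phi(X_1,x_2)=\Phi(\gamma,[X_1,X_2])\in sO_1\cap K=tO$. So $\Phi(X_1,M)\subset O$. Since $M$ is a direct summand of the self-dual lattice $\g_O$, this means $X_1\in\g_O+\h$. Hence $tx_1\in[\g_O,\gamma]$.
\end{proof}

\begin{cor}\label{stab}
$\z_\xi=\{u(0)\mid u\in\Lambda\}$. In particular, $\dim\z_\xi=l$.
\end{cor}

\begin{proof}
As $\z^\perp=[\g,e]$, an element $u_0\in\g_F$ lies in $\z_\xi$ if and only if $[u_0+tu_1,\gamma]\in t^2\g_O$ for some $u_1\in\g_F$. This holds if $u_0=u(0)$ with $u\in\Lambda$. Conversely, if it holds, then the commutator lies in $t^2M$. It therefore equals $[tw,\gamma]$ with $w\in\g_O$, and $u_0+tu_1-tw\in\Lambda$.
\end{proof}

\section{The index of the normaliser}

Call $U\in\h$ \emph{flat} if $U'=0$. The \emph{polar part} of $U\in E$ is obtained by keeping the negative powers of the chosen uniformiser $s_i$ in each component.

\begin{lemma}\label{flat}
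For $U\in\h$ the following are equivalent:

{\sf(a)} $\Phi(U',\Lambda)\subset O$;

{\sf(b)} all exponents in the polar part of $U$ are divisible by $p$ \emph{(}for $p=0$: it is zero\emph{)};

{\sf(c)} $U+\Lambda$ contains a flat element.
\end{lemma}

\begin{proof}
Assume (a). Since $\pi(O_E)=\Lambda$, we have $\Tr(U'O_E)\subset O$. The different of $F[[s_i]]$ over $O$ is generated by $dt/ds_i$. Hence $dU/ds_i=U'\,dt/ds_i$ has no pole on $E_i$, which is (b).

Assume (b), and let $U_-$ be the polar part. Then $\pi(U_-)$ is flat, and $U-\pi(U_-)=\pi(U-U_-)\in\Lambda$.

Finally, (c) implies (a), because $\Phi(w',u)=\Phi(\dot w,u)\in O$ for $w,u\in\Lambda$.
\end{proof}

\begin{defn}
Let $\mathfrak f\subset\z_\xi$ be the space of residues $(tU)(0)$ of the flat elements $U\in t^{-1}\Lambda$. The \emph{defect} of $e$ is $r(e)=\dim_F(\de\cap\mathfrak f)$.
\end{defn}

\begin{theorem}\label{main}
In every very good characteristic, $L=\de\cap\mathfrak f$ and
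\[
\ind(\n,\z)=l-\dim\de+r(e),\qquad\ind\n=l-\dim\de+2r(e).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{linalg} and Corollary~\ref{stab}, it suffices to prove that $L=\de\cap\mathfrak f$ and that $\omega$ vanishes on $\n_\xi$.

1. Let $y\in\n$ and $d=[y,e]$. Since $\de\subset\z_\xi$, we have $d=(tU)(0)$ for some $U\in t^{-1}\Lambda$, unique modulo $\Lambda$. If $u=u_0+tu_1+\cdots\in\Lambda$, then $[u_0,a]=[e,u_1]$. Therefore
\[
\omega(y,u_0)=\Phi(y,[e,u_1])=\Phi(d,u_1)=\Res\Phi(U,\dot u)\,dt=-\Res\Phi(U',u)\,dt .
\]
The last step uses integration by parts and \eqref{two}. By \eqref{crit} and Corollary~\ref{stab}, $d\in L$ if and only if this vanishes for all $u\in\Lambda$, that is, $\Phi(U',\Lambda)\subset O$. By Lemma~\ref{flat}, this means $d\in\mathfrak f$.

2. Let $y\in\n_\xi$ and choose $U$ flat. Then $\dot U\in\h^\perp$ and $-t^2\dot U\equiv d\pmod{t^2}$. As $[y,a]\in\z^\perp=[\g,e]$, there is $w\in\g_F$ with $[y+tw,\gamma]\equiv d\pmod{t^2}$. The difference of these two expressions lies in $t^2M$. By Proposition~\ref{image}, there is therefore an element
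\[
Y=y+ty_1+\cdots\in\g_O\qquad\text{with}\qquad[Y,\gamma]=-t^2\dot U .
\]
In particular, $[y_1,e]=-[y,a]$. Take a second element $\tilde y\in\n_\xi$, with corresponding $\tilde U$ and $\tilde Y$. The coefficient of $t$ in $\Phi(\gamma,[Y,\tilde Y])=\Phi(Y,[\tilde Y,\gamma])$ is
\[
\Phi(y_1,[\tilde y,e])=\Phi([y,a],\tilde y)=-\omega(y,\tilde y).
\]

It remains to show that $\Phi(\gamma,[Y,\tilde Y])=0$. Differentiating $[U,\gamma]=0$ gives $[[Y,\gamma],\gamma]=t^2[U,a]$. Choose $b\in\h^\perp$ with $[[b,\gamma],\gamma]\equiv t^2a$ modulo $\h$. Then $Y\equiv[U,b]$ and $\tilde Y\equiv[\tilde U,b]$ modulo $\h$. Decompose $b=\sum b_\ap$ into root vectors for $\h\otimes\tilde K$. We obtain
\[
\Phi(\gamma,[Y,\tilde Y])=-\sum_\ap\ap(\gamma)\,\ap(U)\,\ap(\tilde U)\,\Phi(b_\ap,b_{-\ap}),
\]
and the terms for $\ap$ and $-\ap$ cancel.
\end{proof}

\begin{theorem}\label{vanish}
If $p=0$ or $e^{[p]}=0$, then $r(e)=0$. Hence $\ind\n=\ind(\n,\z)=l-\dim\de$.
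\end{theorem}

\begin{proof}
Let $U\in t^{-1}\Lambda$ be flat, with $(tU)(0)\in\de$. We must show that $U\in\Lambda=\h\cap O_E$. For $p=0$ this is Lemma~\ref{flat}.

Let $e^{[p]}=0$. Then $\gamma^p\equiv0\pmod t$ in $\End V_O$, so $v(\gamma)\ge1/p$. By Lemma~\ref{nd}, $(tU)(0)$ is nilpotent, so $v(U)>-1$. The polar part of $U$ is therefore an $F$-linear combination of elements $z^p$ with $z\in E$ and $v(z)>-1/p$. For such $z$ we have $v(z\gamma)>0$, whence $\pi(z)\in O_E$ by Proposition~\ref{lattice}. The matrix of $\pi$ is defined over $\mathbb F_p$, so $\pi(z^p)=\pi(z)^p\in O_E$. Thus $U=\pi(U)\in O_E$.
\end{proof}

\begin{remark}
The form $\Res\Phi(U',u)\,dt$ is the cocycle defining the Heisenberg subalgebras of an affine Lie algebra \cite{KP}. So for $p=0$, formula $(*)$ comes from the nondegeneracy of that cocycle modulo constants. Note also that, by Theorem~\ref{main}, the inequality $\ind\z+\ind\n\le\dim(\n/\z)+2\ind(\n,\z)$ of \cite[1.4]{Pa} is always an equality.
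\end{remark}

\section{The defect in the classical Lie algebras}

In this section $p>0$ and $\g$ is $\mathfrak{sl}_N$, $\mathfrak{sp}_N$ or $\mathfrak{so}_N$. Let $V=V_1\oplus V_2\oplus\cdots$ be a decomposition into Jordan blocks of $e$, of sizes $\lb_1\ge\lb_2\ge\cdots$; missing parts are zero. Outside type $A$, we choose it so that $V$ is an orthogonal sum of nondegenerate blocks and of dual pairs of isotropic blocks.

\begin{theorem}\label{classical}
{\sf(i)} For $\mathfrak{sl}_N$, we have $r(e)=\lfloor(\lb_1-\lb_2)/p\rfloor$.

{\sf(ii)} For $\mathfrak{sp}_N$ and $\mathfrak{so}_N$, the defect is the number of positive odd multiples of $p$ not exceeding $\lb_1-\lb_2+\varepsilon$, where
\[
\varepsilon=\begin{cases}
-2&\text{if $\g=\mathfrak{so}_N$ and $\lb_2=\lb_3$},\\
\phantom{-}1&\text{if $\g=\mathfrak{so}_N$, $p=3$ and $\lb_2\ge\lb_3+2$},\\
\phantom{-}0&\text{otherwise}.
\end{cases}
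\]
\end{theorem}

We need some preparation. By \emph{case} (S) we mean that $\g=\mathfrak{so}_N$, the parts $\lb_1,\lb_2$ are odd, and $\lb_2>\lb_3$. In this case we take $V_1,V_2$ nondegenerate and put $z=v_1\wedge v_2\in\wedge^2V=\g$, where $v_i$ spans $V_i\cap\ker e$.

In type $A$, the space $\de$ is spanned by the positive powers of $e$. In the other types it is spanned by the odd powers of $e$ together with, in case (S), the element $z$; see \cite[\S2]{Y2}. Clearly $z$ is not a polynomial in $e$.

In type $A$, $\pi(u)=u-\Tr(u)/N$. In the other types, $\pi(u)=(u-u^*)/2$, where $*$ denotes the adjoint operator. This involution of $E$ permutes the factors; write $E_i^*=E_{i^*}$.

\begin{lemma}\label{unif}
The component of $\gamma$ in each $E_i$ is a uniformiser.
\end{lemma}

\begin{proof}
Otherwise $u=s_i^{-1}\in E_i$ satisfies $\pi(u)\in O_E$, by Proposition~\ref{lattice}. In type $A$ this says $u-c\in O_E$ for some $c\in K$. If $E$ has a second factor, then $c\in O$; if not, then $v(u)=-1/N\ne v(c)$. Both cases are absurd. In the other types, choose $s_i^*=-s_i$ if $i^*=i$. Then the $i$-th component of $\pi(u)$ is $u$ or $u/2$, again a contradiction.
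\end{proof}

Denote this uniformiser by $x$ in every factor, and take polar parts with respect to it. Order the factors so that the degrees $n_i=[E_i:K]$ do not increase, and put $n_i=0$ for missing factors. In $E_i=F((x))$ write
\[
t^{-1}=y_i(x)=x^{-n_i}(y_{i0}+y_{i1}x+\cdots),\qquad y_{i0}\ne0 .
\]
Outside type $A$ we have $y_{i^*}(x)=y_i(-x)$. So $y_i$ is even if $i^*=i$, and odd degrees $n_i$ occur in pairs.

For $w\in\g$, let $\partial_wy_i$ denote the coefficientwise derivative of this series. From $\nabla_wt=0$ we get $(\partial_wy_i)\,dx=(\nabla_wx)\,t^{-2}dt$. Residues commute with traces, so \eqref{two} gives
\begin{equation}\label{dy}
\sum_i\Res u_i\,(\partial_wy_i)\,dx=\Phi\bigl(\pi(u)(0),w\bigr)\qquad\text{for }u=(u_i)\in O_E .
\end{equation}
Hence a relation $\sum_{k<n_i}c_{ik}\partial_wy_{ik}=0$, summed also over $i$, holds for all $w$ only if the element with components $u_i=\sum_kc_{ik}x^{n_i-1-k}$ satisfies $\pi(u)\in tO_E$. This means that $u$ is scalar modulo $t$ in type $A$, and $u\equiv u^*$ modulo $t$ otherwise. We obtain the following.

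\begin{lemma}\label{indep}
The following elements of $F$ have linearly independent differentials. In type $A$: all $y_{ik}$ with $k\le n_i-2$. In the other types: the $y_{ik}$ with $k<n_i$, where $i$ runs over representatives of the orbits of $*$, and $k$ is even if $i^*=i$.
\end{lemma}

For $p=0$, all the degrees $n_i$ were found by Spaltenstein \cite{Sp}. We need only the first few.

\begin{lemma}\label{degrees}
{\sf(i)} If $\g\ne\mathfrak{so}_N$ or $\lb_1=\lb_2$, then $n_1=\lb_1$ and $n_2=\lb_2$.

{\sf(ii)} Otherwise $n_1=\lb_1-1$, and $n_2$ is the even one of $\lb_2,\lb_2+1$.

{\sf(iii)} In case {\rm(S)} we have $n_3\le\lb_3$, with equality if $\lb_3$ is even. Moreover, $z$ is proportional to $(t\zeta)(0)$, where $\zeta=(x^{-1},x^{-1},0,\dots,0)\in\h$.
\end{lemma}

\begin{proof}
Let $X$ be an indeterminate, and consider
\[
\chi=X^{-N}\det(X-\gamma)=\sum_k(-t)^k\sigma_k,\qquad\sigma_k=\tr\bigl(\wedge^ka\cdot\wedge^k(X-e)^{-1}\bigr).
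\]
Let $N_k$ be the degree of $\sigma_k$ in $X^{-1}$. The Smith form of $X-e$ gives $N_k\le\lb_1+\dots+\lb_k$.

By Lemma~\ref{unif}, the minimal polynomial of $x\in E_i$ is Eisenstein. So $\chi=\prod\chi_i$, where $\chi_i\equiv1\pmod t$ has degree $n_i$ in $X^{-1}$ and top coefficient $-ty_{i0}$ modulo $t^2$. Thus $N_k\le n_1+\dots+n_k$, with equality if $n_k>n_{k+1}$. By concavity of $k\mapsto\lb_1+\dots+\lb_k$, it follows that
\[
N_k\le n_1+\dots+n_k\le\lb_1+\dots+\lb_k\qquad\text{for all }k.
\]

Lower bounds come from specialising $a$. Take for $a$ a suitable lowest weight vector on one block or on a pair of blocks. This produces the following factors of $\chi$:
\begin{itemize}
\item $1-tX^{-\lb}$ for a block of size $\lb\ge2$ in $\mathfrak{sl}_N$, or an even block in $\mathfrak{sp}_N$;
\item $(1-tX^{-\lb})(1-t(-X)^{-\lb})$ for a dual pair of blocks, with $a\in\mathfrak{gl}_\lb$;
\item $1-t^2X^{-\lb-\lb'}$ for two odd blocks in $\mathfrak{so}_N$, with $a$ the wedge of their generators;
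\item $1-tX^{1-\lb}$ for one odd block of size $\lb\ge3$ in $\mathfrak{so}_N$.
\end{itemize}
Suppose that $\lb_k\ge2$ in type $A$, or that $\lb_k\ge1$ and $V_1\oplus\dots\oplus V_k$ can be taken nondegenerate in the other types. Multiplying these factors gives $N_k=\lb_1+\dots+\lb_k$, unless $\g=\mathfrak{so}_N$ and this sum is odd. In that case, if $\lb_1$ is odd, $N_k$ is at least the sum minus one.

(i) If $\lb_1=\lb_2$, use $k=2$. Otherwise use $k=1$ and then $k=2$, or $k=3$ if $\g=\mathfrak{sp}_N$ and $\lb_2$ is odd. If $\lb_2=0$, or if $\lb_2=1$ in type $A$, use $\sum n_i=N$ instead.

(ii) Here $\lb_1$ is odd. Since odd degrees occur in pairs, the upper bound excludes $n_1=\lb_1$. So $k=1$ gives $n_1=\lb_1-1$. If $\lb_2$ is odd, use $k=2$. If $\lb_2$ is even, then $\lb_3=\lb_2$, and $n_2=\lb_2+1$ is excluded in the same way. For $\lb_2>0$, the bound for $k=3$ then gives $n_2=\lb_2$.

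(iii) Here $n_1+n_2=\lb_1+\lb_2$, so $n_3\le\lb_3<n_2$. If $\lb_3$ is even and positive, use $k=4$. As $\{1,2\}$ is stable under $*$, we have $\zeta\in\h$.

The top coefficient of $\sigma_2$ is $y_{10}y_{20}$. The top coefficient of $\wedge^2(X-e)^{-1}$ is $e^{\lb_1-1}\otimes e^{\lb_2-1}$ on $V_1\otimes V_2$, and zero on the other summands. Hence $y_{10}y_{20}$ is a constant multiple of $\det\bigl((av_i,v_j)\bigr)_{i,j\le2}=(av_1,v_2)^2$, and so of $\Phi(z,a)^2$. Taking logarithmic derivatives and using \eqref{dy}, we get
\[
2\,\Phi(z,w)/\Phi(z,a)=\partial_wy_{10}/y_{10}+\partial_wy_{20}/y_{20}=\Phi\bigl((t\zeta)(0),w\bigr)
\]
for all $w\in\g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical}]
Write $d\in\de$ as $f(e)+c\,(t\zeta)(0)$. Here $f\in xF[x]$ is odd outside type $A$, and the second term is present only in case (S). Then $d=(tU)(0)$ for $U=\pi(f(\gamma)/t)+c\zeta$. On $E_i$, this $U$ has the same polar part as $fy_i+c\zeta$. The polar part of $U$ vanishes only if $d=0$. By Lemma~\ref{flat}, $d\in\mathfrak f$ if and only if all its exponents are divisible by $p$.

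Let $d\in\mathfrak f$. Let $j\ge1$ be the order of $f$ at $0$, and $q_i=n_i-j$.

1. \emph{We have $q_2\le0$, unless we are in case {\rm(S)}, $\lb_1>\lb_2$, and either $q_2=1$ or $q_2=p=3$.}

Assume the contrary. In case (S), $q_2$ is even if $\lb_1=\lb_2$ and odd otherwise. Hence $c\zeta$ does not affect the leading terms of $fy_1$ and $fy_2$, and $p$ divides $q_1$ and $q_2$. So $q_2\ge2$ in type $A$, $q_2\ge3$ in the other types, and $q_2\ge5$ in case (S). It follows that, for $i=1,2$, the coefficient of $x^{1-q_i}$ in $fy_i$ vanishes. Outside type $A$, so does that of $x^{2-q_i}$.

In type $A$ this gives $y_{11}/y_{10}=y_{21}/y_{20}$ with $n_2\ge3$, contrary to Lemma~\ref{indep}. In the other types, $f$ being odd, it gives $y_{11}=y_{21}=0$ and $y_{12}/y_{10}=y_{22}/y_{20}$ with $n_2\ge4$. By Lemma~\ref{indep}, the first equations force $1^*=1$ and $2^*=2$, and then the last one is impossible.

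2. Suppose that we are not in case (S), or that $\lb_1=\lb_2$. Then $j\ge n_2$. In case (S) we get $c=0$, since a simple pole on $E_2$ is not allowed. So $U$ has a pole on $E_1$ only. As $f$ varies with $j\ge n_2$, we obtain all polar parts of order at most $n_1-\max(n_2,1)$ in type $A$. In the other types we obtain all the odd ones, because $y_1$ is even when $n_1>n_2$.

Thus $r(e)$ is the number of positive multiples of $p$, odd outside type $A$, not exceeding $n_1-n_2$. (If $n_2=0$, then $n_1$ is not such a multiple.) By Lemma~\ref{degrees}, this is the stated number.

3. Suppose that we are in case (S) and $\lb_1>\lb_2$. Then $n_1=\lb_1-1$ and $n_2=\lb_2+1$. If $n_1=n_2$, then $y_{10}\ne y_{20}$; otherwise comparison of polar parts would make $z$ proportional to $e^{n_1-1}$. So in all cases $1^*\ne2$, and $y_1,y_2$ are even.

If $q_2=3$ and $\lb_3=\lb_2-1$, then $U$ has a simple pole on $E_3$, which is not allowed. Hence step 1 gives $j\ge j_0$, where $j_0=\lb_2-2$ if $p=3$ and $\lb_2\ge\lb_3+2$, and $j_0=\lb_2$ otherwise.

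Conversely, let $f$ be any odd polynomial with exponents between $j_0$ and $n_1-1$; higher odd powers of $e$ vanish. There is no pole on $E_i$ for $i\ge3$. The condition on $E_2$ says only that the coefficient of $x^{-1}$ vanishes, which determines $c$ linearly in terms of $f$.

The resulting map from $f$ to the polar part on $E_1$ is injective. Indeed, if $j<n_1-1$, the leading term survives. If $f=x^{n_1-1}$, the polar part is $y_{10}/x$ for $n_1>n_2$, and $(y_{10}-y_{20})/x$ for $n_1=n_2$. By dimension, this map is a bijection onto the odd polar parts of order at most $n_1-j_0$.

So $r(e)$ is the number of positive odd multiples of $p$ not exceeding $n_1-j_0$. This bound is $\lb_1-\lb_2+1$ if $\varepsilon=1$ and $\lb_1-\lb_2-1$ if $\varepsilon=0$. As $\lb_1-\lb_2$ is even, we are done.
\end{proof}

\begin{example}
In $\mathfrak{sl}_N$ and $\mathfrak{sp}_N$, formula $(*)$ holds if and only if $\lb_1-\lb_2<p$. For the partition $(5,3)$ in $\mathfrak{so}_8$, we have $\dim\de=3$. Here $\ind\n=3$ if $p=3$, and $\ind\n=1$ otherwise.
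\end{example}

\section{The case of a regular nilpotent element}

Let $e=\sum_{\ap\in\Pi}e_\ap$. Then $\dim\z=l$, so $\z=\z_\xi$ by Corollary~\ref{stab}. Hence $\z$ is Abelian and $\de=\z$.

We use the following results of Kostant, which hold in very good characteristic \cite[\S3]{Rc}. The algebra $\Bbbk[\g]^G$ is freely generated by forms $f_i$ of degrees $m_i+1$. Their differentials are linearly independent at each regular element. If $\mathfrak s$ is a $\rho^\vee$-stable complement to $[\g,e]$, then $e+\mathfrak s$ consists of regular elements and maps isomorphically onto $\g/\!\!/G$.

\begin{theorem}\label{regular}
If $e$ is regular and $p>0$, then $r(e)=\#\{i\mid pm_i<h\}$ and $\ind\n=2r(e)$.
\end{theorem}

\begin{proof}
For classical $\g$, apply Theorem~\ref{classical} to the partition $(N)$, or $(N-1,1)$ in type $D$.

Let $\g$ be exceptional, so that $p\nmid h$. Put $s=t^{1/h}$, and let $\tilde\ap$ be the highest root. Then
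\begin{equation}\label{cyclic}
s^{-1}\rho^\vee(s){\cdot}\gamma\equiv c:=e+a_{-\tilde\ap}\,e_{-\tilde\ap}\pmod s,
\end{equation}
where $a_{-\tilde\ap}$ is the corresponding coordinate of $a$.

As in \cite{Ko}, $c$ is regular semisimple. Indeed, let $\epsilon$ be a primitive $h$-th root of unity. The $\epsilon$-eigenspace of $\rho^\vee(\epsilon)$ is spanned by the $e_\ap$ with $\ap\in\Pi\cup\{-\tilde\ap\}$. An element of it with a zero coordinate is nilpotent. Any other element is $T$-conjugate to a point of $e+\mathfrak s$ different from $e$, so is regular and not nilpotent. The semisimple part of $c$ is thus a nonzero element of this eigenspace. It is therefore regular, and equals $c$.

By Hensel's lemma, $\tilde K\subset F((s))$. Identify $\g^*$ with $\g$ and regard $df_i(\gamma)\in\h$ as an element of $\te\otimes F((s))$. By \eqref{cyclic}, its leading term is $s^{m_i}\theta_i$, where the $\theta_i$ form a basis of $\te_F$. These leading terms are $\Gamma$-invariant. Since $0<m_i<h$, they form an $O$-basis of $\Lambda=\h\cap O_E$. Hence $\mathfrak f$ is spanned by the residues of those $s^{m_i-h}\theta_i$ for which $p\mid h-m_i$. By the symmetry of the exponents, $r(e)=\#\{i\mid p\text{ divides }m_i\}$.

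In the exceptional types, each good prime $p<h$ divides exactly one exponent, and $pm_2>h$. So this number and the one in the statement both equal $1$ for $p<h$ and $0$ for $p>h$.
\end{proof}

\begin{cor}\label{sharp}
The following conditions are equivalent:

{\sf(i)} $\ind\n=\ind(\n,\z)=l-\dim\de$ for every nilpotent element of $\g$;

{\sf(ii)} $\n$ is Frobenius for a regular nilpotent element;

{\sf(iii)} $p=0$ or $p>h$.
\end{cor}

\begin{proof}
Clearly (i) implies (ii). A very good prime never equals $h$, and $m_1=1$; so (ii) implies (iii) by Theorem~\ref{regular}. The $p$-th power of an element of $\ut$ involves only roots of height at least $p$, and therefore vanishes if $p>h$. So (iii) implies (i) by Theorem~\ref{vanish}.
\end{proof}

\section{Regular linear forms in characteristic zero}

Now $p=0$ and $e$ is arbitrary. Let $\Delta\in\Bbbk[\g]^G$ be the discriminant, whose restriction to $\te$ is the product of all roots. Define a nonzero polynomial $\Delta_e$ by
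\[
\Delta(e+tx)=t^{\delta}\Delta_e(x)+(\text{higher powers of }t).
\]
Conjugation by $\exp(t\ad y)$ shows that $\Delta_e$ is invariant under translations by $[\g,e]$. So it belongs to the symmetric algebra of $\z$; it is one of the invariants constructed in \cite{PPY}.

\begin{theorem}\label{explicit}
Let $a_0\in\g$ satisfy $\Delta_e(a_0)\ne0$, and let $\xi,\eta$ be the restrictions of $\Phi(a_0,\cdot)$ to $\z$ and $\n$. Then $\n_\xi=\z_\xi$ has dimension $l$, and $\dim\n_\eta=l-\dim\de$.
\end{theorem}

\begin{proof}
The objects $\h,E,\Lambda,M,\Gamma$ are defined for the pair $(\Bbbk,a_0)$ just as for $(F,a)$. In characteristic zero, the proofs of Corollary~\ref{stab} and of the equality $L=0$ use only the two properties
\begin{equation}\label{props}
\Lambda=\h\cap O_E,\qquad tM\subset[\g_O,\gamma].
\end{equation}
By Lemma~\ref{linalg}, it suffices to establish them for $(\Bbbk,a_0)$.

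Consider either pair. The projections of $\g_O$ to $\h$ and $\h^\perp$ are the dual lattices $\Lambda^*$ and $M^*$, and $M^*/M\simeq\g_O/(\Lambda+M)\simeq\Lambda^*/\Lambda$. Since $\Delta(\gamma)$ is the determinant of $\ad\gamma$ on $\h^\perp$,
\[
v(\Delta(\gamma))=\dim M^*/[M^*,\gamma]=\dim\Lambda^*/\Lambda+\dim M/[\g_O,\gamma].
\]
The group $\Gamma$ is cyclic, and expansion in powers of a root of $t$ shows that the dual of $\h\cap O_E$ is $\{u\in\h\mid v(u)>-1\}$. As $\Lambda\subset\h\cap O_E$, the first summand is at least $l-\dim\te^\Gamma$. The module $M/[\g_O,\gamma]$ has dimension $\dim\z-l$ modulo $t$. Therefore
\[
v(\Delta(\gamma))\ge\dim\z-\dim\te^\Gamma,
\]
with equality if and only if \eqref{props} holds.

Equality holds for $(F,a)$, by Propositions~\ref{lattice} and \ref{image}. The left-hand side is $\delta$ for both pairs. So it remains to see that the two groups $\Gamma$ are conjugate in $W$.

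Let $R$ be the completed local ring of $\g$ at $a_0$. In $R[[t]]$, the element $\Delta(e+ta)$ is $t^\delta$ times a unit. Hence $\te\to\te/W$ pulls back to an \'etale $W$-torsor over $R[[t]][t^{-1}]$. By Abhyankar's lemma \cite[XIII, 5.3]{SGA}, the connected finite \'etale covers of this ring are obtained by extracting a root of $t$. They remain connected over $\Bbbk((t))$ and over $\overline{\mathrm{Frac}\,R}\,((t))$. So both groups are the monodromy group of this torsor.
\end{proof}

\begin{remark}
For regular $e$, formula \eqref{cyclic} shows that $\Delta_e$ is a multiple of $(e_{\tilde\ap})^l$. We thus recover the description of the open orbit in $\n^*$ from \cite[5.5, 5.6]{Pa}.

By Bezrukavnikov's formula \cite{Be}, the equality $\delta=\dim\z-\dim\te^\Gamma$ says that the affine Springer fibre of a generic lift of $e$ has the dimension of the Springer fibre of $e$. In this form it is known; see \cite{KL,Yu}. The first property in \eqref{props} is the infinitesimal form of the condition defining Yun's skeleton \cite{Yu}.
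\end{remark}

\section{Open problems}

Theorems~\ref{vanish}, \ref{classical} and \ref{regular} evaluate the defect in all but finitely many cases. What remains are the nonregular orbits with $e^{[p]}\ne0$ in the exceptional Lie algebras, where necessarily $p<h\le30$. Theorem~\ref{main} applies to them, but we have not computed $\dim(\de\cap\mathfrak f)$. One would like a uniform expression for it. The behaviour of $\mathfrak{so}_N$ for $p=3$ indicates that such an expression cannot be very simple.

Our arguments need a nondegenerate trace form and a Sylow $p$-subgroup of $W$ inside a parabolic subgroup of type $A$. We do not know what replaces Theorem~\ref{main} in bad characteristic.

\end{document}
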